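\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fou}{f_{\rm ou}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{OP}[theorem]{Open Problem}
\numberwithin{equation}{section}

\title[Convexity of persistence exponents]{On the convexity of persistence
exponents of self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

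\begin{document}

\begin{abstract}
Let $\theta(\alpha)$ be the persistence exponent of the Riemann--Liouville
process of index $\alpha>0$, that is, of Brownian motion integrated
$\alpha-\frac12$ times. We show that: (i) $\theta$ is strictly convex,
strictly decreasing, and continuously differentiable, which settles a
conjecture of Aurzada and Simon (2015);
(ii) $\theta(\alpha)\sim(\pi\alpha)^{-2}$ as $\alpha\to0^+$, which closes
the gap between the bounds of Aurzada and Kilian (2022); and
(iii) $\theta(\alpha)-\frac3{16}$ has exact order $1/\alpha$ as
$\alpha\to\infty$. Behind (i) is a general fact: The persistence exponent
of a stationary Gaussian process is a convex function of the logarithm of
its spectral density. We give applications to fractional integrals of
fractional Brownian motion, to linear stochastic partial differential
equations, and to the perturbation formula of Majumdar and Sire (1996).
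\end{abstract}

\maketitle

\section{Introduction}

By the reflection principle, the simple symmetric random walk stays
nonnegative for $n$ steps with probability of order $n^{-1/2}$.
Sinai \cite{Sinai} proved that the order becomes $n^{-1/4}$ when the walk
is replaced by its partial sums. One can go on and integrate any number of
times, fractional numbers included. Aurzada and Dereich \cite{AD} showed
that the resulting exponent is the same for all centered random walks and
L\'evy processes that have exponential moments. It is therefore enough to
understand the case of a Brownian motion $W$.

For $\alpha>0$, consider the \emph{Riemann--Liouville process} and its
passage time,
\[
	X_\alpha(t)=\int_0^t(t-s)^{\alpha-\frac12}\,\d W(s),\qquad
	T_\alpha=\inf\{t\ge1:\ X_\alpha(t)<0\}.
\]
The process $X_\alpha$ is Gaussian and self-similar with index $\alpha$.
Its \emph{persistence exponent} is the number $\theta(\alpha)$ for which
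\begin{equation}\label{theta}
	\P\{T_\alpha\ge t\}=t^{-\theta(\alpha)+o(1)}\qquad\text{as }t\to\infty.
\end{equation}
The same number governs the decay of $\P\{\sup_{[0,t]}X_\alpha\le1\}$;
see \cite{AD,AK,Molchan08}. No formula for $\theta$ is known. The function
is nonincreasing \cite{AD} and continuous \cite{AK}, and
\begin{equation}\label{values}
	\theta(\tfrac12)=\tfrac12,\qquad \theta(\tfrac32)=\tfrac14,\qquad
	\lim_{\alpha\to\infty}\theta(\alpha)=\tfrac3{16}.
\end{equation}
The second value goes back to Goldman \cite{Goldman} and Sinai
\cite{Sinai}. The third is the exponent of the stationary Gaussian process
with correlation $\sech(t/2)$. That process decides how likely a random
polynomial is to have no real zero \cite{DPSZ}, and its exponent was found
by Poplavskyi and Schehr \cite{PS}; see also FitzGerald, Tribe, and
Zaboronski \cite{FTZ}. The surveys \cite{AS,BMS} describe the role of such
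exponents in probability theory and in statistical physics.

Two basic questions about $\theta$ have remained open. The first concerns
its shape: Aurzada and Simon \cite[\S3.3]{AS} conjectured that the exponent
is a convex decreasing function of the order of integration. The second
concerns its singularity at zero. Aurzada and Kilian
\cite[Theorem 2]{AK} proved that
\begin{equation}\label{AKbounds}
	\liminf_{\alpha\to0^+}\alpha\,\theta(\alpha)>0
	\qquad\text{and}\qquad
	\theta(\alpha)\le 14^2\alpha^{-2}\quad\forall\alpha\in(0,\tfrac12),
\end{equation}
where the proof of the upper bound is due to Molchan. More recently,
Molchan \cite{Molchan25} allowed $W$ to be a fractional Brownian motion. He
proved that the exponent still decreases with the order of integration, and
studied it near the boundary of the parameter set. The principal tool in
this literature is Slepian's inequality, which compares two processes.
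Convexity is a statement about three.

We answer both questions.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item The function $\theta$ is strictly convex, strictly decreasing, and
	continuously differentiable on $(0,\infty)$;
\item $\theta(\alpha)\sim(\pi\alpha)^{-2}$ as $\alpha\to0^+$; and
\item There is a number $c>0$ such that
	\[
		\frac3{16}+\frac c\alpha\le\theta(\alpha)\le
		\frac3{16}\sqrt{\frac{\alpha}{\alpha-1}}\qquad\forall\alpha>1.
	\]
\end{enumerate}
\end{theorem}

Our starting point is the work of Khoshnevisan and Lee \cite{KL} on the
exit of a self-similar Gaussian process from the region
$|x|\le ct^\alpha$. They make the process stationary by Lamperti's time
change, and obtain an exponent from the Gaussian correlation inequality and
subadditivity. They then observe that the log-concavity of Gaussian
measures makes the exponent convex in $c$, and that convexity forces
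continuity and strict monotonicity. We follow the same plan, but we keep
the boundary fixed and vary the law of the process. The variable in which
log-concavity survives turns out to be the logarithm of the spectral density.

Let $\cG$ be the set of even continuous functions $g:\R\to[0,\infty)$ that
satisfy
\begin{equation}\label{decay}
	g(\omega)\le K(1+|\omega|)^{-1-\delta}\qquad\forall\omega\in\R,
\end{equation}
for some $K>0$ and $\delta\in(0,1)$. For $g\in\cG$, let $Y_g$ be the
continuous, centered, stationary Gaussian process with covariance
\[
	r_g(t)=\frac1{2\pi}\int_\R\e^{i\omega t}g(\omega)\,\d\omega.
\]
Let $\cF$ be the set of strictly positive $f\in\cG$ with $f(0)=1$. The last
condition is only a normalization, as constant factors do not change the
sign of a process. Define
\[
	\Theta(f)=-\lim_{L\to\infty}L^{-1}\log\P\{Y_f\ge0\text{ on }[0,L]\}
	\qquad\forall f\in\cF.
\]
The limit exists in $(0,\infty)$; see Proposition \ref{pr:circle}. Finally,
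let $\cU$ be the vector space of even continuous functions $u$ with
$u(0)=0$ and $u(\omega)=O(\log|\omega|)$ at infinity. If $f\in\cF$ and
$u\in\cU$, then $f\e^{su}\in\cF$ for all small $|s|$.

\begin{theorem}\label{th:general}
Let $f,g\in\cF$. Then:
\begin{enumerate}
\item $\Theta(f^{1-s}g^s)\le(1-s)\Theta(f)+s\Theta(g)$ for all $s\in[0,1]$;
\item If $f\le g$ then $\Theta(f)\le\Theta(g)$, and the inequality is strict
	if $f<g$ on $\R\setminus\{0\}$; and
\item For every $u\in\cU$, the function $s\mapsto\Theta(f\e^{su})$ is
	differentiable at $s=0$.
\end{enumerate}
\end{theorem}

The existence, positivity, and continuity of $\Theta$, and its weak
monotonicity, belong to the general theory of Feldheim, Feldheim, and
Mukherjee \cite{FFM}. We prove the versions that we need, because we also
need them for periodic processes. To the best of our knowledge, the rest of
Theorem \ref{th:general} is new.

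Part (1) is a relative of the (B) theorem of Cordero-Erausquin, Fradelizi,
and Maurey \cite{CFM}. That theorem says that the standard Gaussian measure
of $\e^{sD}A$ is log-concave in $s$ when $D$ is diagonal and $A$ is convex
and symmetric. Its proof uses symmetry only in order to locate the
barycenter of the conditioned measure, and other symmetries can serve that
purpose. The cone of nonnegative paths is not symmetric, and its barycenter
is far from zero. However, once time is wrapped around a circle, the
barycenter is a constant function. It then lives at frequency zero, where
$f$ and $g$ agree, and so it does no harm.

The two theorems are proved in \S\ref{sec:proofs}. Examples follow in
\S\ref{sec:examples}, and in \S\ref{sec:perturb} we compute a tangent to
$\Theta$, which yields explicit lower bounds.

\section{Proofs of Theorems \ref{th:main} and \ref{th:general}}\label{sec:proofs}

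We first move the problem to a circle, then prove convexity there, and
deduce Theorem \ref{th:general}. The last two subsections contain the proof
of Theorem \ref{th:main}.

The following standard facts are used throughout. In the first two,
$\gamma$ is a centered Gaussian measure on a separable Banach space, and
$A,B$ are closed convex sets. In the last, $Z$ and $Z'$ are separable,
bounded, centered Gaussian processes with a common index set.
\begin{itemize}
\item \emph{Log-concavity} \cite{Borell}: $x\mapsto\gamma(A+x)$ is
	log-concave. In particular it is largest at $0$ when $A$ is symmetric,
	which is Anderson's inequality.
\item \emph{The correlation inequality} \cite{Royen,LM}:
	$\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ when $A$ and $B$ are symmetric.
\item \emph{Concentration} \cite{Ledoux}: If $F$ is a function of independent
	standard normal variables that is $\sigma$-Lipschitz in the
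	$\ell^2$-norm, then $\P\{\pm(F-\E F)\ge z\}\le\e^{-z^2/(2\sigma^2)}$ for
	$z>0$. This covers the supremum of a bounded centered Gaussian process
	whose variances are at most $\sigma^2$.
\item \emph{Comparison} \cite[\S2.2]{AT}: If
	$\E|Z(t)-Z(s)|^2\le\E|Z'(t)-Z'(s)|^2$ for all $s,t$, then
	$\E\sup Z\le\E\sup Z'$ (Sudakov--Fernique). If the variances also agree,
	then $\P\{\inf Z\ge0\}\ge\P\{\inf Z'\ge0\}$ (Slepian).
\end{itemize}

\subsection{From the line to the circle}

Let $L\ge1$ and $\omega_j=2\pi j/L$. Put $e_0=1$, and
$e_j(t)=\sqrt2\cos(\omega_jt)$ and $e_{-j}(t)=\sqrt2\sin(\omega_jt)$ for
$j\ge1$. For $g\in\cG$, define
\begin{equation}\label{periodic}
	Y_g^L(t)=L^{-1/2}\sum_{j\in\Z}\sqrt{g(\omega_j)}\,\xi_je_j(t),
\end{equation}
where the $\xi_j$ are independent and standard normal. This process is
stationary and $L$-periodic. Its covariance is
$L^{-1}\sum_jg(\omega_j)\cos(\omega_jt)$, which tends to $r_g(t)$ as
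$L\to\infty$. Since $1-\cos x\le2|x|^{\delta/2}$, the bound \eqref{decay}
gives
\begin{equation}\label{holder}
	\E|Z(t)-Z(s)|^2\le C(K,\delta)|t-s|^{\delta/2}
	\qquad\text{for $Z=Y_g$ and $Z=Y_g^L$}.
\end{equation}
Hence $Y_g^L$ has a continuous version, and it converges in law to $Y_g$ in
$C[0,1]$. By the It\^o--Nisio theorem, the series \eqref{periodic}
converges uniformly a.s.

We say that $g_n\to g$ \emph{in $\cG$} if $g_n\to g$ pointwise and all
$g_n$ satisfy \eqref{decay} with the same $K$ and $\delta$. For $f\in\cF$,
$g\in\cG$, $c\in\R$, and $M>0$, define the following elements of $[0,\infty]$:
\begin{align*}
	\Theta_L(f,c)&=-L^{-1}\log\P\{Y_f\ge c\text{ on }[0,L]\},\\
	\Theta_L^\circ(f,c)&=-L^{-1}\log\P\{Y_f^L\ge c\text{ on }[0,L]\},\\
	b(g,M)&=-\log\P\{\textstyle\sup_{[0,1]}|Y_g|<M\}.
\end{align*}

\begin{proposition}\label{pr:circle}
For all $f\in\cF$ and $c\in\R$, the quantities $\Theta_L(f,c)$ and
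$\Theta_L^\circ(f,c)$ converge as $L\to\infty$ to the same finite limit
$\Theta(f,c)$. The exponent $\Theta(f)=\Theta(f,0)$ satisfies
\begin{equation}\label{apriori}
	\frac{r_f(0)}{4\pi\sup f}\le\Theta(f)\le\frac{M^2}2+b(f,M)
	\qquad\forall M>0.
\end{equation}
Moreover, for elements of $\cF$, we have $\Theta(f)\le\Theta(g)$ if
$f\le g$, and $\Theta(f_n)\to\Theta(f)$ if $f_n\to f$ in $\cG$.
\end{proposition}

We prepare for the proof with three lemmas. The first is the
supermultiplicative bound of \cite{KL}.

\begin{lemma}\label{lem:ball}
Let $g\in\cG$ and $M>0$. For both $Z=Y_g$ and $Z=Y_g^L$,
\[
	\limsup_{L\to\infty}-L^{-1}\log\P\{\textstyle\sup_{[0,L]}|Z|\le M\}\le b(g,M).
\]
Also, $b(g,M)\to0$ as $M\to\infty$, and $b(g_n,M)\to0$ if $g_n\to0$ in $\cG$.
\end{lemma}

\begin{proof}
By stationarity and the correlation inequality, the probability is at least
$\P\{\sup_{[0,1]}|Z|<M\}^{\lceil L\rceil}$. This proves the first claim for
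$Y_g$. It follows for $Y_g^L$ by weak convergence, since the last event is
open. The second claim holds because $Y_g$ is continuous. If $g_n\to0$ in
$\cG$, then $r_{g_n}(0)\to0$, and \eqref{holder} shows that $Y_{g_n}\to0$
in law in $C[0,1]$.
\end{proof}

The next lemma says that a boundary becomes easier to avoid when it is
averaged. Log-concavity is used in a similar way in \cite{FFM}.

\begin{lemma}\label{lem:average}
Let $Z$ be a continuous, centered, stationary Gaussian process, let
$z:\R\to\R$ be continuous, and let $a,h>0$. Put
$\bar z(t)=h^{-1}\int_0^hz(t+s)\,\d s$. Then
\[
	\P\{Z+z\ge0\text{ on }[0,a+h]\}\le\P\{Z+\bar z\ge0\text{ on }[0,a]\}.
\]
In particular, if $Z$ and $z$ are $L$-periodic, then
$\P\{Z+z\ge0\text{ on }[0,L]\}$ does not decrease when $z$ is replaced by
its mean value.
\end{lemma}

\begin{proof}
Let $p$ be the left-hand side, and put
$\Phi(y)=\P\{Z+y\ge0\text{ on }[0,a]\}$ for $y\in C[0,a]$. The function
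$\Phi$ is log-concave, and it is upper semicontinuous by Fatou's lemma.
Thus $\{\Phi\ge p\}$ is closed and convex. By stationarity, this set
contains $z(\cdot+s)$ for every $s\in[0,h]$. Therefore it contains
$\bar z$. For the periodic case, take $a=h=L$.
\end{proof}

If $f\le g$ are in $\cF$, then $Y_g^L$ is distributed as the sum of $Y_f^L$
and an independent copy of $Y_{g-f}^L$. Every path of the latter has mean
value zero, because $(g-f)(0)=0$. We condition on that path and apply
Lemma \ref{lem:average} to obtain
\begin{equation}\label{monotone}
	\Theta_L^\circ(f,c)\le\Theta_L^\circ(g,c)\qquad\text{whenever }f\le g.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\Lambda$ be any one of the four functionals $\liminf_L\Theta_L$,
$\limsup_L\Theta_L$, $\liminf_L\Theta_L^\circ$, and
$\limsup_L\Theta_L^\circ$. For all $f,g\in\cF$, $c\in\R$, and $\eps>0$,
\[
	\Lambda(f,c)\le\Lambda(g,c+2\eps)+b\big((f-g)_+,\eps\big).
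\]
\end{lemma}

\begin{proof}
On the line and on the circle, the identity $f\vee g=g+(f-g)_+$ splits the
process with density $f\vee g$ into two independent parts. The sum stays
above $c+\eps$ if the first part stays above $c+2\eps$ and the second stays
in $[-\eps,\eps]$. Hence Lemma \ref{lem:ball} gives
\[
	\Lambda(f\vee g,c+\eps)\le\Lambda(g,c+2\eps)+b\big((f-g)_+,\eps\big).
\]
It remains to show that $\Lambda(f,c)\le\Lambda(f\vee g,c+\eps)$. On the
circle this follows from \eqref{monotone}.

On the line, let $Z$ be a copy of $Y_{(g-f)_+}$ that is independent of
$Y_f$, so that $Y_f+Z$ has the law of $Y_{f\vee g}$. Let $\eta\in(0,1)$,
$h=\eta L$, and $a=L-h$. Lemma \ref{lem:average}, applied conditionally on
$Z$, yields
\begin{equation}\label{split}
	\P\{Y_{f\vee g}\ge c+\eps\text{ on }[0,L]\}
	\le\P\{Y_f\ge c\text{ on }[0,a]\}+\P\{\textstyle\sup_{[0,a]}\bar Z>\eps\}.
\end{equation}
Since $|\bar Z'|\le2h^{-1}\sup_{[0,L]}|Z|$ on $[0,a]$, the last term is at most
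\begin{equation}\label{two}
	(L+1)\Big[\P\{\bar Z(0)>\eps/2\}+
	\P\{\textstyle\sup_{[0,1]}|Z|>\eps h/4\}\Big].
\end{equation}
The function $(g-f)_+$ is bounded, continuous, and zero at the origin.
Therefore
\[
	\Var\bar Z(0)=\frac1{\pi h}\int_\R(g-f)_+(2y/h)\,\frac{\sin^2y}{y^2}\,\d y
	=o(1/L).
\]
Together with concentration, this shows that \eqref{two} is $o(\e^{-AL})$
for every $A>0$. Now \eqref{split} implies that
$\Lambda(f\vee g,c+\eps)\ge\min\{(1-\eta)\Lambda(f,c),A\}$. Let
$A\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:circle}]
Define $\Theta(f,c)=\limsup_L\Theta_L^\circ(f,c)$ for the time being.

\emph{Step 1: Bounds and continuity.} Write $Y_f^L=L^{-1/2}\xi_0+Z$, where
$Z$ is independent of $\xi_0$. By Anderson's inequality, $\sup|Z|\le M$ is
at least as likely as $\sup|Y_f^L|\le M$. Consequently,
\[
	\P\{Y_f^L\ge c\text{ on }[0,L]\}\ge
	\P\{\xi_0\ge(c+M)\sqrt L\}\,\P\{\textstyle\sup_{[0,L]}|Y_f^L|\le M\},
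\]
and Lemma \ref{lem:ball} gives $\Theta(f,c)\le\frac12(c+M)^2+b(f,M)$. This
is finite for large $M$. Log-concavity makes each
$\Theta_L^\circ(f,\cdot)$ convex. Thus $\Theta(f,\cdot)$ is finite and
convex on $\R$, and hence continuous. If $f_n\to f$ in $\cG$, then
Lemmas \ref{lem:ball} and \ref{lem:compare} yield
\[
	\Theta(f,c-2\eps)-o(1)\le\Theta(f_n,c)\le\Theta(f,c+2\eps)+o(1)
	\qquad\text{as }n\to\infty.
\]
It follows that $\Theta(f_n,c)\to\Theta(f,c)$. Monotonicity in $f$ comes
from \eqref{monotone}.

Next, let $F=\int_0^L\max\{-Y_f^L(t),0\}\,\d t$. The functions
$L^{-1/2}e_j$ are orthonormal on $[0,L]$, so $F$ is
$(L\sup f)^{1/2}$-Lipschitz in $(\xi_j)$. Also,
$\E F\sim L(r_f(0)/2\pi)^{1/2}$. Since $F=0$ when $Y_f^L\ge0$,
concentration gives the lower bound in \eqref{apriori}.

It remains to prove that each functional $\Lambda$ of
Lemma \ref{lem:compare} equals $\Theta$.

\emph{Step 2: Finite range.} Suppose that $r_f$ vanishes outside $(-R,R)$,
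and let $L\ge2R+2$. By Poisson summation, $Y_f^L$ has covariance
$\sum_{n\in\Z}r_f(t+nL)$. Hence $Y_f^L$ and $Y_f$ have the same law on any
interval of length $L-R$. Put $q(L)=\P\{Y_f\ge c\text{ on }[0,L-R]\}$. This
function is nonincreasing, and $q(L+L')\le q(L)q(L')$ by independence.
Fekete's lemma shows that
\[
	\lambda:=\lim_{L\to\infty}-L^{-1}\log q(L)=\lim_{L\to\infty}\Theta_L(f,c)
\]
exists. Since $q(L)\ge\P\{Y_f^L\ge c\text{ on }[0,L]\}$, we have
$\lambda\le\liminf_L\Theta_L^\circ(f,c)<\infty$.

For the converse, take a continuous $L$-periodic function $z\ge0$ that
equals $L^{2/3}$ on $[L-R,L]$ and has mean value at most $(R+2)L^{-1/3}$.
Then
\[
	q(L)\le\P\{Y_f^L+z\ge c\text{ on }[0,L]\}
	+\P\{\textstyle\inf_{[0,R]}Y_f<c-L^{2/3}\}.
\]
The last term is at most $\exp(-\mathrm{const}\cdot L^{4/3})=o(q(L))$. By
Lemma \ref{lem:average}, the other term is at most
$\P\{Y_f^L\ge c-\eps\text{ on }[0,L]\}$ when $L$ is large. Thus
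$\Theta(f,c-\eps)\le\lambda$ for all $\eps>0$. Continuity in $c$ gives
$\Theta(f,c)\le\lambda$, and so all four functionals agree at $f$.

\emph{Step 3: The general case.} Let
$J_n(\omega)=(1-\cos n\omega)/(\pi n\omega^2)$ be Fej\'er's kernel, and put
$f_n=(f*J_n)/(f*J_n)(0)$. The covariance $r_{f_n}$ is a multiple of
$(1-|t|/n)_+r_f(t)$, and so it has finite range. We have $f*J_n\le\sup f$ and
\[
	(f*J_n)(\omega)\le\sup_{|y|\ge|\omega|/2}f(y)+\frac{8\|f\|_{L^1}}{\pi\omega^2}.
\]
Therefore $f_n\in\cF$ and $f_n\to f$ in $\cG$. By Step 2 and
Lemmas \ref{lem:ball} and \ref{lem:compare},
\[
	\Theta(f_n,c-2\eps)-o(1)\le\Lambda(f,c)\le\Theta(f_n,c+2\eps)+o(1).
\]
Let $n\to\infty$ and then $\eps\to0$, using Step 1, to conclude that
$\Lambda(f,c)=\Theta(f,c)$.
\end{proof}

\subsection{Convexity on the circle}

On the circle, convexity holds for every $L$ and not only in the limit.

\begin{proposition}\label{pr:convex}
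Let $f\in\cF$, let $u$ be even and continuous with $u(0)=0$, and suppose
that $f\e^{su}\in\cF$ for all $s$ in an interval $I$. Then
$s\mapsto\Theta_L^\circ(f\e^{su},0)$ is convex on $I$. If $u$ has compact
support, then
\[
	s\mapsto\Theta_L^\circ(f\e^{su},0)-\frac{s^2}{4L}\sum_{j\in\Z}u(\omega_j)^2
\]
is concave on $I$.
\end{proposition}

We need the following inequality of Cordero-Erausquin, Fradelizi, and
Maurey \cite{CFM}. It matters to us that no symmetry is assumed, so we
recall their argument.

\begin{lemma}\label{lem:CFM}
Let $\mu(\d x)=\e^{-\Psi(x)}\d x$ be a probability measure on $\R^n$, where
$\Psi$ is smooth and $\nabla^2\Psi\ge\mathrm{Id}$. Every polynomial $Q$
satisfies $\Var_\mu Q\le\int|\nabla Q|^2\d\mu$. If $\int\nabla Q\,\d\mu=0$,
then
\[
	\Var_\mu Q\le\frac12\int|\nabla Q|^2\,\d\mu.
\]
\end{lemma}

\begin{proof}
The first bound is the Poincar\'e inequality of Brascamp and Lieb
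\cite{BL}, which holds for all smooth functions in $L^2(\mu)$. Let
$\mathcal Lv=\Delta v-\nabla\Psi\cdot\nabla v$ for $v\in C_c^\infty(\R^n)$,
and put $a=\int\nabla v\,\d\mu$. Integrate by parts, and apply the
Poincar\'e inequality to each $\partial_iv$, to find that
\[
	\int(\mathcal Lv)^2\d\mu
	=\int\Big(\sum_{i,j}(\partial_i\partial_jv)^2
	+\langle\nabla^2\Psi\,\nabla v,\nabla v\rangle\Big)\d\mu
	\ge2\int|\nabla v-a|^2\d\mu.
\]
If $\int\nabla Q\,\d\mu=0$, it follows that
\[
	\Big|\int Q\,\mathcal Lv\,\d\mu\Big|
	=\Big|\int\nabla Q\cdot(\nabla v-a)\,\d\mu\Big|
	\le2^{-1/2}\|\nabla Q\|_{L^2(\mu)}\|\mathcal Lv\|_{L^2(\mu)}.
\]
This suffices, since the functions $\mathcal Lv$ are dense in the mean-zero
subspace of $L^2(\mu)$; see \cite{CFM}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:convex}]
We keep finitely many frequencies and soften the constraint. Let $N,m\ge1$,
and index the coordinates of $\R^{2N+1}$ by $|j|\le N$. Let $\chi$ be a
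smooth convex function that vanishes on $(-\infty,0]$ and is positive on
$(0,\infty)$. The function
\[
	V(y)=m\int_0^L\chi\Big(-\sum_{|j|\le N}y_je_j(t)\Big)\d t
\]
is smooth, convex, and nonnegative. Consider the diagonal matrices
\[
	D=\operatorname{diag}\big(\tfrac12u(\omega_j)\big),\qquad
	A_s=\operatorname{diag}\big(f(\omega_j)^{1/2}\big)\,\e^{sD}.
\]
With $\xi=(\xi_j)_{|j|\le N}$, put
\[
	p(s)=\E\,\e^{-V(A_s\xi)}=\frac{(2\pi)^{-N-\frac12}}{\det A_s}
	\int\exp\Big(-V(y)-\tfrac12|A_s^{-1}y|^2\Big)\d y.
\]
The function $\log\det A_s$ is affine in $s$. In terms of $x=A_s^{-1}y$,
the first two $s$-derivatives of $-\frac12|A_s^{-1}y|^2$ are
$Q(x):=\langle x,Dx\rangle$ and $-2|Dx|^2$. Hence
\begin{equation}\label{second}
	(\log p)''(s)=\Var_\mu Q-2\int|Dx|^2\,\d\mu,
\end{equation}
where $\mu$ is the probability measure with density proportional to
$\exp(-V(A_sx)-\frac12|x|^2)$. Lemma \ref{lem:CFM} applies to $\mu$.

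A shift of time by $t$ acts on the coefficients by fixing $x_0$ and
rotating each plane $(x_j,x_{-j})$ through the angle $\omega_jt$. This map
preserves $V$ and the Euclidean norm. It commutes with $A_s$ because $f$
and $u$ are even. So it preserves $\mu$, and the choice $t=\pi/\omega_j$
shows that $\int x_j\,\d\mu=0$ for all $j\ne0$. The remaining coordinate
$x_0$ is annihilated by $D$, since $u(0)=0$. Therefore
\[
	\int\nabla Q\,\d\mu=2D\int x\,\d\mu=0.
\]
Lemma \ref{lem:CFM} now gives $\Var_\mu Q\le2\int|Dx|^2\d\mu$, and also
$\int x_j^2\,\d\mu=\Var_\mu x_j\le1$ for $j\ne0$. By \eqref{second},
\[
	0\le-(\log p)''(s)\le\frac12\sum_{|j|\le N}u(\omega_j)^2.
\]

Let $m\to\infty$. Then $p(s)$ tends to the probability that the $N$th
partial sum of \eqref{periodic}, with $g=f\e^{su}$, is everywhere
nonnegative. Next let $N\to\infty$. The partial sums converge uniformly.
The minimum of $Y_g^L$ is the sum of $L^{-1/2}\xi_0$ and an independent
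variable, so it has a strictly positive density. Hence these probabilities
tend to $\P\{Y_g^L\ge0\text{ on }[0,L]\}>0$. Convexity and concavity pass
to pointwise limits, and both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

Part (1) follows from Propositions \ref{pr:circle} and \ref{pr:convex} with
$u=\log(g/f)$ and $I=[0,1]$.

The weak inequality in part (2) is in Proposition \ref{pr:circle}. For the
strict one we argue as in \cite{KL}: A convex function can be locally
constant only at its minimum. The density $f(\lambda\,\cdot)$ has covariance
$\lambda^{-1}r_f(t/\lambda)$, whence
\begin{equation}\label{scaling}
	\Theta(f(\lambda\,\cdot))=\lambda^{-1}\Theta(f)\qquad\forall f\in\cF,\ \lambda>0.
\end{equation}
Suppose that $f<g$ off the origin and yet $\Theta(f)=\Theta(g)$. Put
$f_*=\sqrt{fg}$. If $u\in\cU$ has compact support in $\R\setminus\{0\}$,
then $f\le f_*\e^{su}\le g$ for small $|s|$. The convex function
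$s\mapsto\Theta(f_*\e^{su})$ is then constant near $0$, and so
$\Theta(f_*\e^u)\ge\Theta(f_*)$. We apply this to
\[
	u_n(\omega)=\varphi_n(\omega)\log\frac{f_*(2\omega)}{f_*(\omega)},
\]
where the $\varphi_n:\R\to[0,1]$ are even and continuous, have compact
support in $\R\setminus\{0\}$, and tend to $1$ on that set. Since
$f_*\e^{u_n}\le f_*\vee f_*(2\,\cdot)$, we have
$f_*\e^{u_n}\to f_*(2\,\cdot)$ in $\cG$. Continuity and \eqref{scaling}
give $\frac12\Theta(f_*)\ge\Theta(f_*)$, which contradicts \eqref{apriori}.

We turn to part (3). By part (1), the one-sided derivative
\[
	d(u)=\lim_{s\to0^+}\frac{\Theta(f\e^{su})-\Theta(f)}s
\]
is finite and subadditive on $\cU$. It is at most any of the displayed
quotients, and $d(u)+d(-u)\ge0$. We must show that this sum is zero. If $u$
has compact support, then that is so because Proposition \ref{pr:convex}
yields
\[
	\Theta(f\e^{su})+\Theta(f\e^{-su})-2\Theta(f)\le\frac{s^2}{4\pi}\int_\R u^2.
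\]
For general $u\in\cU$, let
$\tilde u_n(\omega)=u(\omega)\min\{1,(|\omega|-n)_+\}$, so that
$u-\tilde u_n$ has compact support. Fix $s>0$ with $f\e^{s|u|}\in\cF$. Then
$f\e^{\pm s\tilde u_n}\to f$ in $\cG$, and therefore
$\limsup_nd(\pm\tilde u_n)\le0$. Subadditivity gives
\[
	d(u)+d(-u)\le\limsup_{n\to\infty}\,[d(\tilde u_n)+d(-\tilde u_n)]\le0,
\]
as required. For later use, we note that $d$ is therefore linear and that
\begin{equation}\label{tail}
	d(u)=\lim_{n\to\infty}d(u-\tilde u_n).
\end{equation}
Theorem \ref{th:general} is proved.\qed

\subsection{The Riemann--Liouville process}

Here we prove parts (1) and (3) of Theorem \ref{th:main}. The Lamperti
transform $\e^{-\alpha t}X_\alpha(\e^t)$ is the moving average of a white
noise with the kernel
\[
	k_\alpha(t)=\e^{-t/2}(1-\e^{-t})^{\alpha-\frac12}\qquad(t>0).
\]
By Euler's beta integral,
\begin{equation}\label{kernel}
	\int_0^\infty\e^{-i\omega t}k_\alpha(t)\,\d t
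	=\frac{\Gamma(\frac12+i\omega)\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1+i\omega)},
	\qquad\int_0^\infty k_\alpha(t)^2\,\d t=\frac1{2\alpha}.
\end{equation}
The normalized spectral density of the transform is thus
\begin{equation}\label{falpha}
	f_\alpha(\omega)=\frac{\Gamma(\alpha+1)^2}{\cosh(\pi\omega)\,|\Gamma(\alpha+1+i\omega)|^2}
	=\frac1{\cosh(\pi\omega)}\prod_{k=1}^\infty
	\Big(1+\frac{\omega^2}{(\alpha+k)^2}\Big).
\end{equation}
Stirling's formula shows that $f_\alpha(\omega)$ has order
$|\omega|^{-1-2\alpha}$ at infinity. Hence $f_\alpha\in\cF$, and
\eqref{theta} holds with $\theta(\alpha)=\Theta(f_\alpha)$. Part (1) of
Theorem \ref{th:main} is the case $h\equiv1$ of the next result.

\begin{proposition}\label{pr:RL}
Let $h$ be even, continuous, bounded, and strictly positive, with $h(0)=1$.
Then $\vartheta(\alpha)=\Theta(hf_\alpha)$ is strictly convex, strictly
decreasing, and continuously differentiable on $(0,\infty)$.
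\end{proposition}

\begin{proof}
Put $v(\omega)=\min(1,\omega^2)$. For $a\ge1$ and $\omega\ne0$,
\begin{gather*}
	\partial_a\log\Big(1+\frac{\omega^2}{a^2}\Big)
	=-\frac{2\omega^2}{a(a^2+\omega^2)}<0,\\
	0<\partial_a^2\log\Big(1+\frac{\omega^2}{a^2}\Big)
	=\frac{2\omega^2(3a^2+\omega^2)}{a^2(a^2+\omega^2)^2}\le\frac{6v(\omega)}{a^2}.
\end{gather*}
By \eqref{falpha}, the function $\alpha\mapsto\log f_\alpha(\omega)$ is
strictly decreasing and strictly convex for each $\omega\ne0$. Theorem
\ref{th:general}(2) shows at once that $\vartheta$ is strictly decreasing.
If $\alpha\ne\beta$ and $0<s<1$, then parts (2) and (1) of that theorem give
\[
	\vartheta((1-s)\alpha+s\beta)<\Theta\big((hf_\alpha)^{1-s}(hf_\beta)^s\big)
	\le(1-s)\vartheta(\alpha)+s\vartheta(\beta).
\]

The same formulas show that $u=\partial_\alpha\log f_\alpha$ belongs to
$\cU$, and that $\partial_\alpha^2\log f_\alpha\le\pi^2v$. Thus
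$f_{\alpha\pm s}\le f_\alpha\exp(\pm su+5s^2v)$, and for small $s>0$,
\[
	\vartheta(\alpha\pm s)\le\tfrac12\Theta\big(hf_\alpha\e^{\pm2su}\big)
	+\tfrac12\Theta\big(hf_\alpha\e^{10s^2v}\big).
\]
By Theorem \ref{th:general}(3),
$\vartheta(\alpha+s)+\vartheta(\alpha-s)-2\vartheta(\alpha)\le o(s)$. So
the convex function $\vartheta$ is differentiable everywhere, and its
derivative is then automatically continuous.
\end{proof}

We will also need the correlation function $\rho_\alpha$ of the Lamperti
transform. For $t>0$, it equals
$2\alpha\e^{-\alpha t}\int_0^1[(1-s)(\e^t-s)]^{\alpha-1/2}\d s$. The
substitution $y=\e^{-t}(1-s)(\e^t-s)$ turns this into
\begin{equation}\label{rho}
	\rho_\alpha(t)=\int_0^1\Big(1+\frac xy\Big)^{-1/2}\alpha y^{\alpha-1}\,\d y,
	\qquad\text{where }x=\sinh^2(t/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
Let $f_\infty(\omega)=1/\cosh(\pi\omega)$. The associated correlation is
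$\sech(t/2)$, and $\Theta(f_\infty)=\frac3{16}$ by \cite{PS,FTZ}. Put
$\lambda=\sqrt{\alpha/(\alpha-1)}$. Jensen's inequality in \eqref{rho} gives
\[
	\rho_\alpha(t)\ge\big(1+\lambda^2\sinh^2(t/2)\big)^{-1/2}\ge\sech(\lambda t/2).
\]
The upper bound follows from Slepian's inequality.

For the lower bound, let $v=\min(1,\omega^2)$ as before. Since
$\log(1+y)\ge y/2$ on $[0,1]$, formula \eqref{falpha} implies that
$\log(f_\alpha/f_\infty)\ge v/(2\alpha+2)$. By Theorem \ref{th:general},
the function $\phi(s)=\Theta(f_\infty\e^{sv})$ is convex and strictly
increasing on $\R$. Hence
\[
	\theta(\alpha)\ge\phi\Big(\frac1{2\alpha+2}\Big)
	\ge\frac3{16}+\frac{\phi(0)-\phi(-1)}{2\alpha+2},
\]
and we may take $c=\frac14[\phi(0)-\phi(-1)]$.
\end{proof}

\subsection{The rough limit}

When $\alpha$ is small, the process has deep minima on every short
interval, and the cheapest way to stay positive is to lift the whole path.
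This is the mechanism of entropic repulsion that is familiar from the free
field \cite{BDG}. The next result makes it precise in our setting.

\begin{proposition}\label{pr:rough}
For each small $\alpha>0$, let $g_\alpha\in\cF$, and let $\varrho_\alpha$
be the correlation function of $Y_{g_\alpha}$. Assume that $\varrho_\alpha$
is nonincreasing on $[0,\infty)$. Assume also that, as $\alpha\to0^+$,
\[
	\sup_{0<t\le1}\Big|\frac{1-\varrho_\alpha(t)}{t^{2\alpha}}-1\Big|\to0
	\qquad\text{and}\qquad
	I_\alpha:=\int_\R\varrho_\alpha(t)\,\d t\sim\kappa\alpha,
\]
where $0<\kappa<\infty$. Then $\Theta(g_\alpha)\sim2/(\kappa\alpha^2)$.
\end{proposition}

Let $B_H$ be fractional Brownian motion, normalized so that
$\E|B_H(t)-B_H(s)|^2=|t-s|^{2H}$. Borovkov, Mishura, Novikov, and
Zhitlukhin \cite{BMNZ} showed that its expected maximum has order
$H^{-1/2}$ for small $H$. We need the constant. We get it by comparison
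with branching random walks of decreasing variance, whose first-order
behavior is well known; see for example \cite{FZ}.

\begin{lemma}\label{lem:max}
$\E\sup_{[0,1]}B_H\sim\sqrt{2/H}$ as $H\to0^+$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and $q\in(0,1)$. Attach independent standard normal variables
$\zeta_w$ to the finite words $w$ in the alphabet $\{0,\dots,n-1\}$. For
each infinite word $x$ that ends in zeros, put
\[
	Z(x)=\Big(\frac{1-q^2}2\Big)^{1/2}\sum_{k=1}^\infty q^{k-1}\zeta_{x_1\cdots x_k}.
\]
If $x$ and $y$ first differ in position $k$, then
$\|Z(x)-Z(y)\|_2=q^{k-1}$. Let $\mu_n$ be the expected maximum of $n$
independent standard normal variables. We claim that
\begin{equation}\label{tree}
	\mu_nA(q)\le\E\sup Z\le\sqrt{2\log n}\,A(q),\qquad\text{where }
	A(q)=\Big(\frac{1+q}{2(1-q)}\Big)^{1/2}.
\end{equation}
For the lower bound, choose the first $N$ letters greedily, continue with
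zeros, and let $N\to\infty$. For the upper bound, put
$S_k(x)=\sum_{i\le k}\zeta_{x_1\cdots x_i}$. The series that defines $Z(x)$
equals $(1-q)\sum_kq^{k-1}S_k(x)$. There are $n^k$ variables $S_k(x)$, each
of variance $k$, so $\E\max S_k\le k\sqrt{2\log n}$. Summation over $k$
gives \eqref{tree}.

First let $t(x)=\sum_kx_kn^{-k}$ and $q=n^{-H}$. These points are dense in
$[0,1]$, and $|t(x)-t(y)|^H\le q^{k-1}$ when $x$ and $y$ first differ in
position $k$. The Sudakov--Fernique inequality gives
\[
	\E\sup_{[0,1]}B_H\le\sqrt{2\log n}\,A(n^{-H})\sim\sqrt{2/H}.
\]
Next let $t(x)=\sum_k2x_k(2n)^{-k}$ and $q=(2n)^{-H}$. All digits are now
even, so $|t(x)-t(y)|^H\ge q^k$. Hence
\[
	\E\sup_{[0,1]}B_H\ge q\,\mu_nA(q)\sim\frac{\mu_n}{\sqrt{H\log(2n)}}.
\]
The lemma follows because $\mu_n\sim\sqrt{2\log n}$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rough}]
The function $\varrho_\alpha$ decreases to zero, so it is nonnegative. The
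covariance of $Y_{g_\alpha}$ has integral $g_\alpha(0)=1$. Therefore
$Z=I_\alpha^{1/2}Y_{g_\alpha}$ has variance one. By the Sudakov--Fernique
inequality, scaling, and Lemma \ref{lem:max},
\begin{equation}\label{meta}
	m(\eta):=\E\sup_{[0,\eta]}Z\sim\sqrt2\,\E\sup_{[0,\eta]}B_\alpha
	\sim2\eta^\alpha\alpha^{-1/2},
\end{equation}
uniformly in $\eta\in(0,1]$. Concentration gives
$\P\{\sup_{[0,1]}|Z|\ge m(1)+2\}\le2\e^{-2}<\frac12$. Thus, by
\eqref{apriori},
\[
	\Theta(g_\alpha)\le\frac{(m(1)+2)^2}{2I_\alpha}+\log2\sim\frac2{\kappa\alpha^2}.
\]

For the reverse bound, let $\Delta_j=[(j-1)\eta,j\eta]$ and
\[
	F=\sum_{j=1}^n\sup_{\Delta_j}(-Z)
	=\sup_{t_1\in\Delta_1,\dots,t_n\in\Delta_n}\Big(-\sum_{j=1}^nZ(t_j)\Big).
\]
Then $\E F=nm(\eta)$. Since $|t_i-t_j|\ge(|i-j|-1)\eta$ and
$\varrho_\alpha$ is monotone,
\[
	\Var\sum_{j=1}^nZ(t_j)\le n\Big(3+2\sum_{k=1}^\infty\varrho_\alpha(k\eta)\Big)
	\le n\Big(3+\frac{I_\alpha}\eta\Big).
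\]
If $Z\ge0$ on $[0,n\eta]$, then $F\le0$. Concentration yields
\[
	\P\{Z\ge0\text{ on }[0,n\eta]\}
	\le\exp\Big(-\frac{n\eta\,m(\eta)^2}{2(I_\alpha+3\eta)}\Big).
\]
Let $n\to\infty$ to find that
$\Theta(g_\alpha)\ge m(\eta)^2/(2I_\alpha+6\eta)$. Now take $\eta=\alpha^2$.
Then $\eta=o(I_\alpha)$ and $\eta^\alpha\to1$, so \eqref{meta} shows that
this lower bound is also asymptotic to $2/(\kappa\alpha^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
We check the hypotheses of Proposition \ref{pr:rough} for $f_\alpha$. By
\eqref{rho}, the function $\rho_\alpha$ decreases on $[0,\infty)$, and
\[
	1-\rho_\alpha(t)=x^\alpha\int_0^{1/x}
	\Big(1-\sqrt{\frac y{1+y}}\Big)\alpha y^{\alpha-1}\,\d y.
\]
The expression in parentheses lies between $(1-\sqrt y)_+$ and
$\min(1,1/y)$. If $0<t\le1$, then $t^2/4\le x\le t^2\le1$. So for
$\alpha<1$ the integral lies between $1-2\alpha$ and $1/(1-\alpha)$, and
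$1-\rho_\alpha(t)=(1+O(\alpha))t^{2\alpha}$ uniformly in $t\in(0,1]$.
Finally, by \eqref{kernel},
\[
	\int_\R\rho_\alpha(t)\,\d t
	=2\alpha\Big(\frac{\Gamma(\frac12)\Gamma(\alpha+\frac12)}{\Gamma(\alpha+1)}\Big)^2
	\sim2\pi^2\alpha.
\]
Thus the proposition applies with $\kappa=2\pi^2$.
\end{proof}

\section{Examples}\label{sec:examples}

We treat two more families of self-similar processes, and then compare
their exponents with $\theta$. All exponents are defined as in \eqref{theta}.

\subsection{Fractional integrals of fractional Brownian motion}

For $H\in(0,1)$ and $\alpha>0$, let
\[
	X_{\alpha,H}(t)=\int_0^t(t-s)^{\alpha-H}\,\d B_H(s).
\]
This is the family of Molchan \cite{Molchan25}, parametrized by its
self-similarity index $\alpha$. It contains $X_{\alpha,1/2}=X_\alpha$ and
$X_{H,H}=B_H$. Write $\theta_H(\alpha)$ for its exponent.

\begin{corollary}\label{cor:fBm}
For every $H\in(0,1)$, the function $\theta_H$ is strictly convex, strictly
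decreasing, and continuously differentiable on $(0,\infty)$.
\end{corollary}

\begin{proof}
We compute the spectral density; compare \cite{Molchan25}. Let
$\hat\phi(\xi)=\int\e^{is\xi}\phi(s)\,\d s$. The variance of
$\int\phi\,\d B_H$ is a constant multiple of
$\int|\hat\phi(\xi)|^2|\xi|^{1-2H}\d\xi$. So the stationary process
$t\mapsto\e^{-Ht}\int\phi(\e^{-t}s)\,\d B_H(s)$ has covariance proportional to
\[
	\operatorname{Re}\int_0^\infty G(\e^t\xi)\overline{G(\xi)}\,\frac{\d\xi}\xi,
	\qquad\text{where }G(\xi)=\xi^{1-H}\hat\phi(\xi).
\]
By Plancherel's theorem in the variable $\log\xi$, its spectral density is
proportional to $|\mathcal M(\omega)|^2+|\mathcal M(-\omega)|^2$. Here, with
$z=1-H+i\omega$,
\begin{equation}\label{mellin}
	\mathcal M(\omega)=\int_0^\infty\xi^{z-1}\hat\phi(\xi)\,\d\xi
	=\Gamma(z)\int_\R\phi(s)|s|^{-z}\e^{i\pi z\sgn(s)/2}\,\d s.
\end{equation}

The Lamperti transform of $X_{\alpha,H}$ corresponds to
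$\phi(s)=(1-s)^{\alpha-H}\mathbf 1_{(0,1)}(s)$. For this choice, $G(\xi)$
is $O(\xi^{1-H})$ at zero and $O(\xi^{-H}+\xi^{-\alpha})$ at infinity. Thus
the integrals converge absolutely, and the second identity in
\eqref{mellin} follows on inserting $\e^{-\eps\xi}$ and letting $\eps\to0$.
The beta integral and the reflection formula give
\[
	\mathcal M(\omega)=\frac{\pi\e^{i\pi z/2}\,\Gamma(\alpha-H+1)}
	{\sin(\pi z)\,\Gamma(\alpha+1-i\omega)}.
\]
Since $|\sin\pi z|^2=\sin^2(\pi H)+\sinh^2(\pi\omega)$, the normalized
spectral density is
\begin{equation}\label{fH}
	\frac{f_\alpha(\omega)}{1+\cot^2(\pi H)\tanh^2(\pi\omega)}.
\end{equation}
The denominator does not depend on $\alpha$, so Proposition \ref{pr:RL}
applies.
\end{proof}

\subsection{Linear SPDEs}

Let $\dot W$ be space-time white noise on $(0,\infty)\times\R^d$, let
$\gamma>d$, and let $U$ be the mild solution of
\[
	\partial_tU=-(-\Delta)^{\gamma/2}U+\dot W,\qquad U(0,\cdot)=0.
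\]
By the Wiener isometry, the covariance of $U(t,0)$ and $U(s,0)$ is a
multiple of $\int_0^{s\wedge t}(t+s-2r)^{-d/\gamma}\d r$, and hence of
\begin{equation}\label{covU}
	(t+s)^{2\alpha}-|t-s|^{2\alpha},\qquad\text{where }
	\alpha=\tfrac12(1-d/\gamma)\in(0,\tfrac12).
\end{equation}
Write $\theta_U(\alpha)$ for the exponent of $U(\cdot,0)$. It describes the
first return of an initially flat interface to its starting height. Krug et
al.\ \cite{Krug} showed that it diverges as $\alpha\to0^+$, with a lower
bound of order $1/\alpha$; see also \cite[\S2.3]{Molchan12}. We can give
the exact rate.

\begin{corollary}\label{cor:SPDE}
$\theta_U(\alpha)\sim2(\pi\alpha)^{-2}$ as $\alpha\to0^+$.
\end{corollary}

\begin{proof}
The function in \eqref{covU} is the covariance of
$B_\alpha(t)-B_\alpha(-t)$. We may therefore use \eqref{mellin} with
$H=\alpha$ and $\phi=\mathbf 1_{(-1,1)}$, which gives
$\mathcal M(\omega)=-2\Gamma(z-1)\cos(\pi z/2)$. By the reflection formula,
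the normalized spectral density is
\begin{equation}\label{fU}
	f_\alpha(\omega)\,\frac{(1+\cos\pi\alpha)\cosh(\pi\omega)}
	{\cosh(\pi\omega)+\cos\pi\alpha},
\end{equation}
and it belongs to $\cF$. With $x=\sinh^2(t/2)$, the correlation function is
\[
	\varrho_\alpha(t)=(1+x)^\alpha-x^\alpha=\alpha\int_0^1(x+y)^{\alpha-1}\,\d y.
\]
It decreases on $[0,\infty)$, and
$(1-\alpha)x^\alpha\le1-\varrho_\alpha(t)\le x^\alpha$ when $x\le1$. Also,
$\varrho_\alpha/\alpha$ tends to $\log(1+1/x)=2\log\coth(|t|/2)$, and it is
dominated by the integrable function $(1+x)^{1/2}\log(1+1/x)$. Hence
\[
	\frac1\alpha\int_\R\varrho_\alpha(t)\,\d t\to4\int_0^\infty\log\coth(t/2)\,\d t=\pi^2.
\]
Apply Proposition \ref{pr:rough} with $\kappa=\pi^2$.
\end{proof}

\subsection{Strict inequalities between exponents}

The processes $B_\alpha$, $X_\alpha$, and $U(\cdot,0)$ have the same index
of self-similarity. Molchan \cite{Molchan99,Molchan08} proved that the
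exponent of $B_\alpha$ is $1-\alpha$, and Krug et al.\ \cite{Krug} showed
that $\theta_U(\alpha)\ge1-\alpha$. The three exponents are in fact
strictly ordered.

\begin{corollary}\label{cor:compare}
We have $\theta(\alpha)>1-\alpha$ for all $\alpha\ne\frac12$, and
$\theta_U(\alpha)>\theta(\alpha)$ for all $\alpha\in(0,\frac12)$. Moreover,
$\theta'(\frac12)=-1$.
\end{corollary}

\begin{proof}
The first inequality is trivial for $\alpha\ge1$. If $H=\alpha\in(0,1)$ and
$\alpha\ne\frac12$, then \eqref{fH} is strictly smaller than $f_\alpha$ off
the origin. If $\alpha<\frac12$, then \eqref{fU} is strictly larger. Both
inequalities thus follow from Theorem \ref{th:general}(2). Finally, the
differentiable function $\theta(\alpha)+\alpha$ has its minimum at
$\alpha=\frac12$.
\end{proof}

In the other direction, strict convexity and \eqref{values} give
$\theta(\alpha)<\frac58-\frac\alpha4$ for $\frac12<\alpha<\frac32$.

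\begin{OP}
Is $\theta$ completely monotone? Does
$\alpha(\theta(\alpha)-\frac3{16})$ converge as $\alpha\to\infty$?
\end{OP}

\section{On perturbation theory}\label{sec:perturb}

A standard way to estimate persistence exponents in the physics literature
is to expand them around the Ornstein--Uhlenbeck process, whose density is
$\fou(\omega)=(1+\omega^2)^{-1}$. The first-order term was computed by
Majumdar and Sire \cite{MS}; see also \cite{OCB,BMS}. Their derivation
exchanges the derivative with the limit $L\to\infty$. Convexity justifies
this exchange. It also shows that the first-order term, written in the
variable $\log f$, gives a lower bound for large perturbations too. Let
\[
	a_n=4^{1-n}\binom{2n-2}{n-1},\qquad
	w(\omega)=\frac8\pi\sum_{n=1}^\infty\frac{a_n}{4n^2+\omega^2}.
\]
Since $a_n=O(n^{-1/2})$, we have $w(\omega)=O(|\omega|^{-3/2})$ at infinity.

\begin{proposition}\label{pr:MS}
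For every $u\in\cU$,
\[
	\Theta(\fou\e^{su})=1+\frac s{4\pi}\int_\R u(\omega)w(\omega)\,\d\omega+o(s)
	\qquad\text{as }s\to0.
\]
If $f\in\cF$ and $\log f\in\cU$, then for every $\lambda>0$,
\[
	\Theta(f)\ge\lambda+\frac\lambda{4\pi}\int_\R
	\log\big[(1+\omega^2)f(\lambda\omega)\big]w(\omega)\,\d\omega.
\]
\end{proposition}

\begin{proof}
A convex function lies above its tangents, so the second assertion follows
from the first and \eqref{scaling}. By \eqref{tail} and dominated
convergence, we may assume that $u$ has compact support. Then only finitely
many of the $\xi_j$ in \eqref{periodic} are rescaled when $s$ varies. Let
$Z=\sqrt2\,Y_{\fou}^L$, and let $\E_+$ denote expectation given that
$Z\ge0$ on $[0,L]$. Differentiation of the Gaussian density gives
\begin{equation}\label{first}
	\frac{\d}{\d s}\Theta_L^\circ(\fou\e^{su},0)\Big|_{s=0}
	=\frac1{2L}\sum_{j\ne0}u(\omega_j)\big(1-\E_+\xi_j^2\big).
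\end{equation}
When convex functions converge, their derivatives converge wherever the
limit is differentiable. So it suffices to show that $\Theta(\fou)=1$ and
that $1-\E_+\xi_j^2=w(\omega_j)+o(1)$, uniformly over $j\ne0$ with
$\omega_j$ bounded. This calculation is essentially that of \cite{MS}.

Let $\nu$ be the standard normal law, and let $\mathrm{He}_k$ be the monic
Hermite polynomials. Mehler's kernel
$p_t(x,y)=\sum_k\e^{-kt}\mathrm{He}_k(x)\mathrm{He}_k(y)/k!$ is the
Ornstein--Uhlenbeck transition density with respect to $\nu$. The process
$Z$ is the mixture of the corresponding bridges from $x$ to $x$ of duration
$L$, with weights proportional to $p_L(x,x)\nu(\d x)$. Indeed, both are
centered Gaussian processes with covariance
$\cosh(\frac L2-t)/\sinh(\frac L2)$ at lag $t\in[0,L]$. Killing at zero
replaces $p_t$ by
\[
	p_t(x,y)-p_t(x,-y)=\sum_{n=0}^\infty\e^{-(2n+1)t}\psi_n(x)\psi_n(y),
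	\qquad\psi_n=\frac{\sqrt2\,\mathrm{He}_{2n+1}}{\sqrt{(2n+1)!}},
\]
and the $\psi_n$ form an orthonormal basis of $L^2((0,\infty),\nu)$. Taking
traces, we find that $\P\{Z\ge0\text{ on }[0,L]\}=(1+\e^L)^{-1}$, so that
$\Theta(\fou)=1$. In the same way, for $t\in[0,L]$,
\[
	\E_+[Z(0)Z(t)]=(1-\e^{-2L})\sum_{m,n\ge0}x_{mn}^2\e^{-2m(L-t)-2nt},
	\quad x_{mn}=\int_0^\infty x\psi_m\psi_n\,\d\nu.
\]
The term $m=n=0$ is constant in $t$. The terms with $m,n\ge1$ contribute
$O(\e^{-2L})$, since $\sum_nx_{mn}^2=4m+3$. Hence, uniformly in $j\ne0$,
\[
	2\fou(\omega_j)\,\E_+\xi_j^2=\int_0^L\E_+[Z(0)Z(t)]\cos(\omega_jt)\,\d t
	=\sum_{n=1}^\infty\frac{4n\,x_{0n}^2}{4n^2+\omega_j^2}+o(1).
\]
For $n\ge1$, three integrations by parts give
$x_{0n}=4\,\mathrm{He}_{2n-2}(0)/\sqrt{2\pi(2n+1)!}$. Because
$\mathrm{He}_{2n-2}(0)^2=(2n-2)!\,a_n$ and
$\sum_na_ny^{2n-2}=(1-y^2)^{-1/2}$,
\[
	2n\,x_{0n}^2=\frac{8a_n}{\pi(4n^2-1)},\qquad
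	\sum_{n=1}^\infty2n\,x_{0n}^2=\frac4\pi\int_0^1\sqrt{1-y^2}\,\d y=1.
\]
It follows that
\[
	1-\E_+\xi_j^2=\sum_{n=1}^\infty2n\,x_{0n}^2
	\Big(1-\frac{1+\omega_j^2}{4n^2+\omega_j^2}\Big)+o(1)=w(\omega_j)+o(1).
\]
The right-hand side of \eqref{first} therefore tends to
$(4\pi)^{-1}\int uw$, as claimed.
\end{proof}

\end{document}
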